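# Homogenization with linear growth under an arbitrary constant-coefficient differential constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a homogenization theorem for integral functionals with linear growth on measures constrained by a constant-coefficient linear differential operator. The operator may have any order. It need not have constant rank, and its wave cone need not span the target space. The integrand is only measurable, and may be periodic or stationary random. The effective density is given by a penalized cell formula, and the singular part of the limit is given by its recession function. For constant-rank operators and Lipschitz integrands we recover the usual cell formula. Without constant rank that formula is false, and the effective density can depend on the Sobolev exponent in which the constraint is measured.

## 1. Introduction and results

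Fix $N\ge2$, $k\ge1$ and $1<q<N/(N-1)$. Thus $q<2$, and the conjugate exponent satisfies $q'>N$. Let

$$\mathcal A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad \mathbb A(\xi)=\sum_{|\alpha|=k}\xi^\alpha A_\alpha,\qquad \Lambda=\bigcup_{\xi\ne0}\ker\mathbb A(\xi),$$

where $A_\alpha\in\mathbb R^{M\times d}$ are arbitrary. The operator has *constant rank* if $\operatorname{rank}\mathbb A(\xi)$ is independent of $\xi\ne0$.

An *integrand* is a Lebesgue $\otimes$ Borel measurable function $f:\mathbb R^N\times\mathbb R^d\to[0,\infty)$ satisfying, for fixed $c_1,c_2>0$,

$$c_1|b|\le f(x,b)\le c_2(1+|b|).\tag{1.1}$$

For a bounded open set $\Omega$, let $\mathcal M_{\mathcal A}(\Omega)$ be the space of finite $\mathbb R^d$-valued measures $\mu$ with $\mathcal A\mu\in W^{-k,q}(\Omega)$. It contains all finite $\mathcal A$-free measures. We write

$$\mu_n\to_{\mathcal A}\mu\quad\text{if}\quad \mu_n\overset{*}{\rightharpoonup}\mu\ \text{ in }C_0(\Omega)^*\quad\text{and}\quad\mathcal A\mu_n\to\mathcal A\mu\ \text{ in }W^{-k,q}(\Omega).$$

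Functions are identified with measures. We write $\mu=\mu^a\,dx+\mu^s$ and $P_\mu=d\mu^s/d|\mu^s|$. A sequence $(u_n)\subset L^1(\Omega)$ is *tight* if $\inf_{U\Subset\Omega}\limsup_n\int_{\Omega\setminus U}|u_n|=0$. Cubes are open and parallel to the axes.

### 1.1 Previous results

Matias, Morandotti and Santos [MMS] computed the homogenized limit of $\int_\Omega f(x/\varepsilon,u)\,dx$ at $\mathcal A$-free measures, along tight sequences $u_n\to_{\mathcal A}\mu$. They assume that:

1. $\mathcal A$ has order one;
2. $\mathcal A$ has constant rank;
3. $\operatorname{span}\Lambda=\mathbb R^d$;
4. $f$ is Lipschitz in $b$, uniformly in $x$;
5. $f$ is $\mathbb Z^N$-periodic in $x$.

Their limit is $\int f_{\rm per}(\mu^a)\,dx+\int f_{\rm per}^\infty(P_\mu)\,d|\mu^s|$, where $g^\infty(b)=\limsup_{t\to\infty}g(tb)/t$ and

$$f_{\rm per}(b)=\inf_{R\in\mathbb N}\ \inf_w\ \frac1{R^N}\int_{(0,R)^N}f(x,b+w)\,dx.\tag{1.2}$$

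Here $w$ ranges over the $R\mathbb Z^N$-periodic, locally integrable, $\mathcal A$-free fields of mean zero.

The closest later results are the following.

* Arroyo-Rabasa, De Philippis and Rindler [ADR] proved relaxation theorems, without oscillating coefficients, for constant-rank operators of any order. Their integrands are Lipschitz and have a strong recession function on $\operatorname{span}\Lambda$. They point out that the earlier blow-up arguments at singular points depend on the operator having order one. The associated Young measures were characterized in [AR, KR], again under constant rank.
* Dal Maso, Ferreira and Fonseca [DFF] proved non-periodic and stochastic homogenization for first-order constant-rank operators and growth of order $p>1$.
* For linear growth, there are integral representation and stochastic homogenization theorems for gradients [CDSZ, RZ] and symmetric gradients [CFV, DD].

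Some of these works also allow slowly varying coefficients, surface energies or degenerate weights, which are not considered here. To my knowledge, [MMS] has remained the best linear-growth homogenization theorem for a general class of operators. **We remove all five of its assumptions.**

### 1.2 The cell formula

Let $\mathbb G$ be the space of families $g=(g_\alpha)_{|\alpha|=k}$ with $g_\alpha\in\mathbb R^M$. Put

$$\mathcal Dg=\sum_{|\alpha|=k}\partial^\alpha g_\alpha,\qquad Jb=(A_\alpha b)_{|\alpha|=k},$$

so that $\mathcal Au=\mathcal D(Ju)$. For bounded $\Omega$, Poincaré's inequality and duality give $W^{-k,q}(\Omega)=\mathcal D L^q(\Omega;\mathbb G)$, and the quotient norm is an equivalent norm.

For a bounded open set $U$, let $\mathcal T(U)$ be the space of pairs $(w,g)\in L^1(\mathbb R^N;\mathbb R^d)\times L^q(\mathbb R^N;\mathbb G)$ that vanish a.e. outside $U$ and satisfy

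$$\mathcal Aw=\mathcal Dg\ \text{ in }\mathbb R^N,\qquad \int w\,dx=0.$$

For an integer $K\ge1$ and $z=(b,e)\in\mathbb R^d\times\mathbb G$, define

$$\mathcal E_K(f;(u,G),U)=\int_U\big(f(x,u)+K|G|^q\big)\,dx,\qquad m_K(f;z,U)=\inf_{T\in\mathcal T(U)}\mathcal E_K(f;z+T,U).$$

A sequence of integrands $(f_n)$ satisfies **(H)** if there are functions $h_K$ such that

$$\lim_{n\to\infty}\frac{m_K(f_n;z,Q)}{|Q|}=h_K(z)\qquad\text{for all }K,\ z\text{ and all cubes }Q.\tag{H}$$

In that case we set

$$f_{\rm hom}(b)=\sup_K h_K(b,0),\qquad F_{\rm hom}(\mu;\Omega)=\int_\Omega f_{\rm hom}(\mu^a)\,dx+\int_\Omega f_{\rm hom}^\infty(P_\mu)\,d|\mu^s|.$$

### 1.3 Results

**Theorem 1.** *Let $\mathcal A$ be arbitrary and let $(f_n)$ satisfy (H). Then $f_{\rm hom}$ is lower semicontinuous, satisfies (1.1), and is convex along every line with direction in $\Lambda$. For every bounded open $\Omega$ and every $\mu\in\mathcal M_{\mathcal A}(\Omega)$ the following hold.*

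*(i) If $u_n\in L^1(\Omega;\mathbb R^d)$ and $u_n\to_{\mathcal A}\mu$, then*
$$\liminf_n\int_\Omega f_n(x,u_n)\,dx\ge F_{\rm hom}(\mu;\Omega).$$

*(ii) There is a tight sequence $u_n\in L^1(\Omega;\mathbb R^d)$ with $u_n\to_{\mathcal A}\mu$ and*
$$\lim_n\int_\Omega f_n(x,u_n)\,dx= F_{\rm hom}(\mu;\Omega).$$

**Theorem 2.** *Let $(\tau_y)_{y\in\mathbb Z^N}$ be a measure-preserving action on a complete probability space. Let $f(\omega,x,b)$ be jointly measurable, satisfy (1.1), and satisfy $f(\tau_y\omega,x,b)=f(\omega,x+y,b)$. Then, almost surely, for every sequence $\varepsilon_n\to0^+$ the integrands $f_n(x,b)=f(\omega,x/\varepsilon_n,b)$ satisfy (H). Hence Theorem 1 holds with*

$$f_{\rm hom}(\omega,b)=\sup_K\lim_{R\to\infty}R^{-N}m_K\big(f(\omega);(b,0),(0,R)^N\big).$$

*If the action is ergodic, $f_{\rm hom}$ is deterministic.*

A one-point probability space gives periodic homogenization. Taking $f$ independent of $x$ gives a relaxation theorem for every Borel function satisfying (1.1) and every operator.

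Lower-order terms are also covered. Suppose $\mathcal A'$ has constant coefficients and order-$k$ part $\mathcal A$, its other terms have order less than $k$, and $\mathcal A'\mu=0$. Finite measures embed compactly into $W^{-1,q}(\Omega)$. Hence $\mu\in\mathcal M_{\mathcal A}(\Omega)$, and for $u_n\overset{*}{\rightharpoonup}\mu$ the condition $\mathcal A'u_n\to0$ in $W^{-k,q}$ is equivalent to $u_n\to_{\mathcal A}\mu$.

The next result shows that Theorems 1 and 2 contain the theorem of [MMS]. It also gives exactly constrained recovery sequences on every bounded open set.

**Theorem 3.** *In Theorem 1, assume also that $\mathcal A$ has constant rank and that $f_n(x,\cdot)$ is Lipschitz, uniformly in $n$ and $x$.*

*(a) The sequence in (ii) can be chosen with $\mathcal Au_n=\mathcal A\mu$ in $\Omega$.*

*(b) For every cube $Q$,*
$$f_{\rm hom}(b)=\lim_n\ \inf\Big\{\frac1{|Q|}\int_Qf_n(x,b+w)\,dx:\ w\in L^1,\ \operatorname{supp}w\Subset Q,\ \mathcal Aw=0,\ \int w=0\Big\}.$$

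*(c) If $f$ is $\mathbb Z^N$-periodic and $f_n(x,b)=f(x/\varepsilon_n,b)$, then $f_{\rm hom}=f_{\rm per}$.*

Without constant rank, no cell formula that is independent of $q$ can be correct.

**Theorem 4.** *Let $N=2$, $d=1$, $\mathcal A=\partial_1$ and $q_0\in(1,2)$. There is a periodic measurable function $a:\mathbb R^2\to\{1,2\}$ such that, for $f(x,b)=a(x)|b|$,*

$$f_{\rm hom}(1)=1\ \text{ if }q<q_0,\qquad f_{\rm hom}(1)\ge\tfrac54\ \text{ if }q>q_0,\qquad f_{\rm per}(1)\ge\tfrac32 .$$

This example satisfies every assumption of [MMS] except constant rank.

### 1.4 Method

The main new step is Proposition 9, which gives the lower bound on the singular part without describing any tangent measure. A concentrating sequence occupies little volume, so after a cut-off it can be inserted into the cell problem at any background value. This gives an inequality for $h_K$, which we iterate along a random walk. After $l$ steps the concentrated mass is of order $l$. The constraint errors caused by the cut-off are centred, and their total cost is $o(l)$ because $q<2$.

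Measuring the defect in the constraint in a negative norm, and modifying the cell problem to make it subadditive, are ideas from [ADZ, DFF]. The differentiation argument in Section 4 is the blow-up method of Fonseca and Müller [FM].

We use the theorem of De Philippis and Rindler [DR]: *for any constant-coefficient operator, the polar of the singular part of a measure annihilated by the operator lies almost everywhere in the wave cone.* It requires no rank condition. If $\mathcal A\mu=\mathcal DG$ with $G\in L^q$, apply it to the measure $(\mu,G)$ and the operator $(u,g)\mapsto\mathcal Au-\mathcal Dg$. This gives

$$P_\mu\in\Lambda\quad|\mu^s|\text{-a.e.},\qquad\text{for every }\mu\in\mathcal M_{\mathcal A}(\Omega).\tag{1.3}$$

## 2. Properties of the cell problem

Constants may depend on $N,q,\mathcal A,c_1,c_2$ without mention. By (1.1), Jensen's inequality and the choice $T=0$,

$$c_1|b|\le \frac{m_K(f;(b,e),U)}{|U|}\le c_2(1+|b|)+K|e|^q.\tag{2.1}$$

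Suppose that a measure $v$ and a function $r\in L^q$ vanish outside a cube $Q$, and that $\mathcal Av=\mathcal Dr$ in $\mathbb R^N$. Let $a=v(Q)/|Q|$. Then

$$\frac1{|Q|}\int_Qr\,dx=Ja,\qquad\text{and}\qquad (v,r)-(a,Ja)1_Q\in\mathcal T(Q)\ \text{ if }v\in L^1.\tag{2.2}$$

The first assertion follows by testing with monomials of degree $k$. The second follows from $\mathcal A=\mathcal DJ$.

**Lemma 5 (cut-off).** *Let $U$ be an open subset of a cube $Q$, let $\phi\in C_c^\infty(U)$, and let $\nu\in\mathcal M_{\mathcal A}(U)$, with $\mathcal A\nu=\mathcal DG$ in $U$ and $G\in L^q$. There is $r\in L^q$, vanishing outside $Q$, such that $\mathcal A(\phi\nu)=\mathcal Dr$ in $\mathbb R^N$. If $\nu_n\to_{\mathcal A}\nu$ in $U$, the corresponding functions $r_n$ can be chosen with $r_n\to r$ in $L^q$.*

*If $U=Q$ has centre $x_0$ and side $\rho$, and $\phi=\phi_0((\cdot-x_0)/\rho)$, one can arrange that*

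$$\rho^{-N/q}\|r\|_q\le C(\phi_0)\Big(\rho^{-N/q}\|G\|_{L^q(Q)}+\rho^{-N}|\nu|(Q)\Big).\tag{2.3}$$

*Proof.* For $\psi\in C^\infty(\mathbb R^N;\mathbb R^M)$ write $\nabla^k\psi=(\partial^\alpha\psi)_{|\alpha|=k}$. Testing the equation with $\phi\psi$ gives

$$\ell(\psi):=\int\phi\,\nabla^k\psi\cdot d(J\nu)=\int G\cdot\nabla^k(\phi\psi)\,dx-\int R\psi\cdot d\nu,$$

where $R\psi=\sum_\alpha A_\alpha^T\big(\partial^\alpha(\phi\psi)-\phi\,\partial^\alpha\psi\big)$. This expression involves only derivatives of $\psi$ of order at most $k-1$. Since $q'>N$, the set $\mathcal K=\{R\psi:\|\psi\|_{W^{k,q'}(Q)}\le1\}$ is precompact in $C_0(U)$. With $[\nu]=\sup_{\chi\in\mathcal K}|\int\chi\cdot d\nu|$, we obtain

$$|\ell(\psi)|\le C(\|G\|_q+[\nu])\,\|\psi\|_{W^{k,q'}(Q)}.$$

The functional $\ell$ vanishes on polynomials of degree less than $k$. By Poincaré's inequality, the last norm can therefore be replaced by $\|\nabla^k\psi\|_{L^{q'}(Q)}$. Hahn–Banach gives $r\in L^q(Q)$ with $\ell(\psi)=\int_Qr\cdot\nabla^k\psi$ and

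$$\|r\|_q\le C(\|G\|_q+[\nu]).$$

Extend $r$ by zero. The convergence statement follows by applying this estimate to $\nu_n-\nu$, since $[\nu_n-\nu]\to0$ by precompactness. Estimate (2.3) follows from $[\nu]\le C|\nu|(U)$ by scaling. ∎

The next lemma replaces any continuity assumption on the integrand.

**Lemma 6 (stability).** *For each $K$ and $\theta\in(0,1)$ there is $C_{K,\theta}$ such that*

$$m_K(f;z,Q)\le(1+\theta)\,\mathcal E_K(f;Z,Q)+\theta|Q|+C_{K,\theta}\int_Q|Z-z-T|^q\,dx$$

*for all integrands $f$, cubes $Q$, vectors $z$, fields $Z\in L^1(Q)\times L^q(Q)$ and pairs $T\in\mathcal T(Q)$.*

*Proof.* Write $Z=(u,G)$ and $Z-z-T=(c,\gamma)$. We may assume that $(c,\gamma)\in L^q$. Let $\bar c$ be the mean of $c$ on $Q$. For $\tau\in(0,1)$ choose $B\subset Q$ with $|B|=\tau|Q|$ and $\int_B|u|\le\tau\int_Q|u|$.

The function $w=c-\tau^{-1}\bar c\,1_B$, extended by zero, has mean zero and $\|w\|_q\le C_\tau\|c\|_q$. Thus $T'=T+(w,Jw)\in\mathcal T(Q)$, and

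$$z+T'=\big(u-\tau^{-1}\bar c\,1_B,\ G-\gamma+Jw\big).$$

Use (1.1) on $B$, and the inequality $|x+y|^q\le(1+\tau)|x|^q+C_\tau|y|^q$ on $Q$. They give

$$\mathcal E_K(f;z+T',Q)\le(1+\tau)\mathcal E_K(f;Z,Q)+c_2\Big(\tau|Q|+\tau\int_Q|u|+\int_Q|c|\Big)+KC_\tau\int_Q|(c,\gamma)|^q.$$

Now $c_1\int_Q|u|\le\mathcal E_K(f;Z,Q)$ and $|c|\le\tau+\tau^{1-q}|c|^q$. Choose $\tau$ small in terms of $\theta$. ∎

Taking $Z=z'+T$ shows that every function $\bar m=m_K(f;\cdot,Q)/|Q|$ satisfies

$$\bar m(z)\le(1+\theta)\,\bar m(z')+\theta+C_{K,\theta}|z-z'|^q.\tag{2.4}$$

By (2.1) and (2.4), for fixed $K$ these functions are equicontinuous on bounded sets, uniformly in $f$ and $Q$.

**From here to the end of Section 5 we assume (H).** It is inherited by subsequences. The function $h_K$ satisfies the bounds in (2.1) and (2.4), so it is continuous. By Vitali's theorem,

$$Z\mapsto\int_Uh_K(Z)\,dx\quad\text{is continuous on }L^1(U)\times L^q(U)\text{ for bounded }U.\tag{2.5}$$

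Given finitely many disjoint cubes $Q_i$ and vectors $z_i$, (H) provides $T_n^i\in\mathcal T(Q_i)$ with

$$\mathcal E_K(f_n;z_i+T_n^i,Q_i)\to|Q_i|\,h_K(z_i).$$

We call the sums $\sum_iT_n^i$ *correctors* for $(Q_i,z_i)$.

**Lemma 7 (homogenizing on part of a cube).** *Let $U$ be an open subset of a cube $Q$. Let $Z_n\in L^1(Q)\times L^q(Q)$ coincide on $U$ with a fixed $Z\in L^q(U)$. Suppose that $T_n\in\mathcal T(Q)$ and $\limsup_n\|Z_n-z-T_n\|_{L^q(Q)}\le\delta$. Then, for $\theta\in(0,1)$,*

$$|Q|h_K(z)\le(1+\theta)\Big(\int_Uh_K(Z)\,dx+\limsup_n\mathcal E_K(f_n;Z_n,Q\setminus U)\Big)+\theta|Q|+C_{K,\theta}\,\delta^q.$$

*Proof.* Let $Z'=\sum_iz_i1_{Q_i}$, with finitely many disjoint cubes $Q_i\subset U$, and let $T_n'$ be correctors. Then

$$\limsup_n\mathcal E_K(f_n;Z'+T_n',U)\le\int_Uh_K(Z')\,dx+c_2\Big|U\setminus\bigcup_iQ_i\Big|.$$

Apply Lemma 6 to the field equal to $Z'+T_n'$ on $U$ and to $Z_n$ on $Q\setminus U$, with the pair $T_n+T_n'\in\mathcal T(Q)$. The $L^q$ norm of the error has upper limit at most $\delta+\|Z'-Z\|_{L^q(U)}$. Let $n\to\infty$. Then let $Z'\to Z$ in $L^q(U)$ with $|U\setminus\bigcup_iQ_i|\to0$, and use (2.5). ∎

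Write $h_K(b)$ for $h_K(b,0)$, and put

$$H_K(a)=\limsup_{t\to\infty}\frac{h_K(ta)}t,\qquad \mathbb V=\operatorname{span}\Lambda.$$

The function $H_K$ is positively one-homogeneous, and $0\le H_K(a)\le c_2|a|$.

**Lemma 8.** *The functions $h_K$ and $f_{\rm hom}$ on $\mathbb R^d$ are convex along lines with direction in $\Lambda$. For $b\in\mathbb R^d$, $P\in\Lambda$ and $a\in\mathbb V$,*

$$h_K(b+P)\le h_K(b)+H_K(P),\qquad |h_K(b+a)-h_K(b)|\le C|a|,\tag{2.6}$$

$$f_{\rm hom}^\infty(P)=\sup_KH_K(P).\tag{2.7}$$

*In particular, $H_K$ is Lipschitz on $\mathbb V$.*

*Proof.* Let $\mathbb A(\xi)P=0$ with $\xi\neq0$, and let $s\in(0,1)$. Let $\chi$ be the 1-periodic function equal to $1-s$ on $[0,s)$ and to $-s$ on $[s,1)$. The fields $u_j=\chi(jx\cdot\xi)P$ are $\mathcal A$-free and converge weakly* to zero.

Fix a cube $Q$ and $\phi\in C_c^\infty(Q;[0,1])$. Lemma 5 and (2.2) give $T_j\in\mathcal T(Q)$ with $\delta_j=\|(\phi u_j,0)-T_j\|_q\to0$. For fixed $j$, apply Lemma 7 with $U=Q$ and sequences constant in $n$:

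$$|Q|h_K(b)\le(1+\theta)\int_Qh_K(b+\phi u_j)\,dx+\theta|Q|+C_{K,\theta}\delta_j^q.$$

Let $j\to\infty$, then $\theta\to0$, and then $|Q\cap\{\phi\ne1\}|\to0$. We obtain

$$h_K(b)\le s\,h_K(b+(1-s)P)+(1-s)\,h_K(b-sP).$$

This is the asserted convexity, and it passes to the supremum $f_{\rm hom}$.

By (2.4), the slope $\lim_{t\to\infty}h_K(b+tP)/t$ is independent of $b$, so it equals $H_K(P)$. Convexity now gives the first inequality in (2.6). The second follows by expanding $a$ in a basis of $\mathbb V$ contained in $\Lambda$.

Finally, convexity and $h_K(0)\le c_2$ give

$$H_K(P)=\sup_{t>0}\frac{h_K(tP)-c_2}{t}.$$

The same formula relates $f_{\rm hom}^\infty(P)$ to $f_{\rm hom}$. Interchanging the suprema over $t$ and $K$ proves (2.7). ∎

The properties of $f_{\rm hom}$ stated in Theorem 1 follow from Lemma 8, (2.1) and the continuity of the $h_K$.

## 3. The concentration inequality

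We need a classical law of large numbers [BE, PR]. If $1\le p<2$ and $Y_1,Y_2,\dots$ are independent, identically distributed, centred random vectors in $L^p$, then

$$\mathbb E|Y_1+\dots+Y_l|^p=o(l).\tag{3.1}$$

Here is the short proof. For $p>1$, the inequality $|x+y|^p\le|x|^p+p|x|^{p-2}x\cdot y+C_p|y|^p$ gives by induction $\mathbb E|\sum_{j\le l} Y_j|^p\le C_pl\,\mathbb E|Y_1|^p$. For $p=1$ this bound is the triangle inequality. Split $Y_j$ into a bounded centred part and a centred part that is small in $L^p$. The first contributes $O(l^{p/2})$, by its variance. The second contributes an arbitrarily small multiple of $l$.

**Proposition 9.** *Let $Q$ be a cube, let $u_n\in L^1(Q)$ with $u_n\to_{\mathcal A}\mu$ in $Q$, and let $\phi\in C_c^\infty(Q)$. Then, for every $K$,*

$$H_K\Big(\int_Q\phi\,d\mu^s\Big)\le\liminf_n\int_Qf_n(x,\phi u_n)\,dx.$$

*Proof.* Put $v_n=\phi u_n$ and $\nu=\phi\mu$. After passing to a subsequence, the right-hand side is a limit $I$, and $|v_n|\overset{*}{\rightharpoonup}\lambda$ for a finite measure $\lambda\ge|\nu|$. Lemma 5 gives $r_n\to r$ in $L^q$, vanishing outside $Q$, with $\mathcal Av_n=\mathcal Dr_n$ and $\mathcal A\nu=\mathcal Dr$ in $\mathbb R^N$. Set

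$$a=\frac{\nu(Q)}{|Q|},\qquad X=(\nu^a-a,\ r-Ja)\in L^1(Q)\times L^q(Q).$$

**Step 1.** We claim that for every $z=(b,e)$,

$$|Q|\,h_K(z)\le\int_Qh_K(z+X(x))\,dx+I.\tag{3.2}$$

Fix $z$, $\theta\in(0,1)$ and $\eta>0$. Choose a compact Lebesgue-null set $S\subset Q$ with $|\nu^s|(Q\setminus S)\le\eta$. Then choose a compact neighbourhood $O\subset Q$ of $S$ with

$$|O|\le\eta,\qquad\lambda(O\setminus S)\le\eta.$$

In particular, $\int_O|\nu^a|\le\eta$. Let $\zeta\in C_c^\infty(\operatorname{int}O;[0,1])$ equal $1$ near $S$. The measure $\nu'=(1-\zeta)\nu$ is within $2\eta$ of $\nu^a\,dx$ in total variation.

Apply Lemma 5 with the cut-off $(1-\zeta)\phi$, in a cube $Q'\Subset Q$ containing $\operatorname{supp}\phi$. We obtain $r_n'\to r'$ in $L^q$, vanishing outside $Q'$, with

$$\mathcal A((1-\zeta)v_n)=\mathcal Dr_n',\qquad\mathcal A\nu'=\mathcal Dr'.$$

Let $V=\varrho*\nu'$, where $\varrho$ is a mollifier. Take its radius so small that $V$ and $\varrho*r'$ are supported in $Q$, that $V=0$ near $S$, and that

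$$\|V-\nu^a\|_1\le3\eta,\qquad\|\varrho*r'-r'\|_q\le\eta.$$

The functions $\tilde v_n=\zeta v_n+V$ and $\tilde r_n=r_n-r_n'+\varrho*r'$ satisfy $\mathcal A\tilde v_n=\mathcal D\tilde r_n$. The mean $a_n$ of $\tilde v_n$ on $Q$ tends to $a$. By (2.2),

$$T_n=(\tilde v_n,\tilde r_n)-(a_n,Ja_n)1_Q\in\mathcal T(Q).$$

Choose a compact neighbourhood $O_1\subset O$ of $S$ on which $\zeta=1$ and $V=0$. Define on $Q$

$$Z_n=\big(\zeta v_n+V+(b-a)1_{Q\setminus O_1},\ \ e+r-Ja\big).$$

Then

$$Z_n-z-T_n=\big(a_n-a-(b-a)1_{O_1},\ \ r-\tilde r_n+J(a_n-a)\big),$$

so

$$\limsup_n\|Z_n-z-T_n\|_q\le|b-a|\,\eta^{1/q}+\eta.$$

On $U=Q\setminus O$, the field $Z_n$ equals the fixed $L^q$ field $z+(V-a,r-Ja)$. On $O_1$ its first component is exactly $v_n$. On $O\setminus O_1$ we use (1.1), together with

$$\limsup_n\int_{O\setminus O_1}|v_n|\le\lambda(O\setminus\operatorname{int}O_1)\le\eta,\qquad\int_O|V|\le4\eta.$$

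This gives

$$\limsup_n\mathcal E_K(f_n;Z_n,O)\le I+c_2(6+|b-a|)\,\eta+K\int_O|e+r-Ja|^q\,dx.$$

Apply Lemma 7, and enlarge the integral over $U$ to $Q$, using $h_K\ge0$. As $\eta\to0$, we have $V\to\nu^a$ in $L^1$ and $|O|\to0$, while $r$ is fixed. By (2.5), letting first $\eta\to0$ and then $\theta\to0$ proves (3.2).

**Step 2.** Regard $X$ as a random vector on $Q$ with normalized Lebesgue measure, and let $X_1,X_2,\dots$ be independent copies. By (2.2),

$$\mathbb EX=(-s,0),\qquad s=\nu^s(Q)/|Q|.$$

Neither $X$ nor $I$ depends on $z$, so (3.2) can be iterated:

$$h_K(z)\le\mathbb E\,h_K(z+X_1+\dots+X_l)+\frac{lI}{|Q|}.$$

Take $z=(ls,0)$. The argument on the right becomes the centred sum

$$(B_l,G_l)=\sum_{j\le l}(X_j-\mathbb EX).$$

By (2.1), and (3.1) with $p=1$ and $p=q$,

$$h_K(ls)\le c_2(1+\mathbb E|B_l|)+K\,\mathbb E|G_l|^q+\frac{lI}{|Q|}=\frac{lI}{|Q|}+o(l).$$

By (1.3), $s\in\mathbb V$. Thus $t\mapsto h_K(ts)$ is Lipschitz by (2.6), and $H_K(s)$ can be computed along the integers. It follows that $|Q|H_K(s)\le I$, which is the assertion. ∎

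## 4. Proof of Theorem 1(i)

Pass to a subsequence along which the lower limit is a limit and $f_n(x,u_n)\,dx\overset{*}{\rightharpoonup}\Phi$ in $\Omega$. The mass $\Phi(\Omega)$ is at most that limit. Since $dx$ and $|\mu^s|$ are mutually singular, it suffices to prove

$$\frac{d\Phi}{dx}\ge f_{\rm hom}(\mu^a)\quad\text{a.e.},\qquad\frac{d\Phi}{d|\mu^s|}\ge f_{\rm hom}^\infty(P_\mu)\quad|\mu^s|\text{-a.e.}\tag{4.1}$$

We use the Besicovitch differentiation theorem for cubes. Let $Q_\rho\Subset\Omega$ have centre $x_0$ and side $\rho$. For $t\in(0,1)$, let $\phi_\rho\in C_c^\infty(Q_\rho;[0,1])$ be the rescalings of a fixed cut-off, with $\phi_\rho=1$ near $\overline Q_{t\rho}$. Using (1.1) where $\phi_\rho\ne1$, we find for every $b$ that

$$\limsup_n\int_{Q_\rho}f_n\big(x,b+\phi_\rho(u_n-b)\big)\,dx\le\Phi(\overline Q_\rho)+\frac{c_2}{c_1}\Phi(\overline Q_\rho\setminus\overline Q_{t\rho})+c_2(1+|b|)(1-t^N)\rho^N.\tag{4.2}$$

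**The absolutely continuous part.** Write $\mathcal A\mu=\mathcal DG$ with $G\in L^q(\Omega)$. For a.e. $x_0$, with $b=\mu^a(x_0)$ and $d_0=\frac{d\Phi}{dx}(x_0)<\infty$, we have

$$\Phi(\overline Q_\rho)=(d_0+o(1))\rho^N,\qquad|\mu-b\,dx|(Q_\rho)+\int_{Q_\rho}|G-G(x_0)|^q\,dx=o(\rho^N).$$

Since $\mathcal A(\mu-b)=\mathcal D(G-G(x_0))$, Lemma 5 gives functions $r_n$ vanishing outside $Q_\rho$ with

$$\mathcal A(\phi_\rho(u_n-b))=\mathcal Dr_n,\qquad\lim_n\|r_n\|_q^q=o(\rho^N).$$

The means $a_n$ of $\phi_\rho(u_n-b)$ on $Q_\rho$ satisfy $\lim_n|a_n|=o(1)$ as $\rho\to0$. Put $Z_n=(b+\phi_\rho(u_n-b),0)$. By (2.2), there are $T_n\in\mathcal T(Q_\rho)$ with

$$Z_n-(b,0)-T_n=(a_n,\ Ja_n-r_n)\quad\text{on }Q_\rho.$$

Apply Lemma 6, let $n\to\infty$, and use (4.2). Divide by $\rho^N$, let $\rho\to0$, and then let $\theta\to0$. The result is

$$h_K(b)\le d_0+(1-t^N)\Big(\frac{c_2}{c_1}d_0+c_2(1+|b|)\Big).$$

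Letting $t\to1$ and taking the supremum over $K$ proves the first inequality in (4.1).

**The singular part.** Put $\sigma(\rho)=|\mu^s|(\overline Q_\rho)$. For $|\mu^s|$-a.e. $x_0$ we have $P=P_\mu(x_0)\in\Lambda$, $d_0=\frac{d\Phi}{d|\mu^s|}(x_0)<\infty$, and

$$\frac{\sigma(\rho)}{\rho^N}\to\infty,\qquad\frac{\Phi(\overline Q_\rho)}{\sigma(\rho)}\to d_0,\qquad\frac1{\sigma(\rho)}\int_{\overline Q_\rho}|P_\mu-P|\,d|\mu^s|\to0.$$

There are radii $\rho_j\to0$ with $\sigma(t\rho_j)\ge t^N\sigma(\rho_j)$. Otherwise $\sigma(t^i\rho)/(t^i\rho)^N$ would be bounded in $i$ for small $\rho$. Along these radii,

$$\frac1{\sigma(\rho_j)}\int\phi_{\rho_j}\,d\mu^s=\beta_jP+o(1),\qquad\frac{\Phi(\overline Q_{\rho_j}\setminus\overline Q_{t\rho_j})}{\sigma(\rho_j)}\le(1-t^N)d_0+o(1),$$

where $t^N\le\beta_j\le1$. The vectors in the first formula lie in $\mathbb V$, where $H_K$ is Lipschitz. Combine Proposition 9 with (4.2) for $b=0$, divide by $\sigma(\rho_j)$, and let $j\to\infty$. This gives

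$$t^NH_K(P)\le d_0+\frac{c_2}{c_1}(1-t^N)\,d_0.$$

Let $t\to1$ and use (2.7). This proves the second inequality in (4.1). ∎

## 5. Proof of Theorem 1(ii)

Write $F=F_{\rm hom}(\mu;\Omega)$. Fix $K$, and let $0<\eta\le1/K$.

**Step 1: smoothing.** Choose a locally finite cover of $\Omega$ by open sets $U_i\Subset\Omega$, $i\ge1$, and a partition of unity $\phi_i\in C_c^\infty(U_i;[0,1])$. By Lemma 5, $\mathcal A(\phi_i\mu)=\mathcal Dr_i$ with $r_i\in L^q(\mathbb R^N)$. Choose nonnegative mollifiers $\varrho_i$ of radius at most $\eta$ such that $\operatorname{supp}\phi_i+\operatorname{supp}\varrho_i\subset U_i$ and

$$\|\varrho_i*(\phi_i\mu^a)-\phi_i\mu^a\|_1+\|\varrho_i*r_i-r_i\|_q\le2^{-i}\eta.$$

Set $\mathsf S\nu=\sum_i\varrho_i*(\phi_i\nu)$ and $v=\mathsf S\mu\in C^\infty(\Omega)$. Then

$$\|v\|_1\le|\mu|(\Omega),\qquad\|\mathsf S\mu^a-\mu^a\|_1\le\eta,\qquad\|\mathcal A(v-\mu)\|_{W^{-k,q}}\le C\eta.$$

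Let $\|\nu\|_*$ be the supremum of $\int\psi\cdot d\nu$ over functions $\psi$ on $\mathbb R^N$ with $|\psi|\le1$ and $\operatorname{Lip}\psi\le1$. We also have $\|v-\mu\|_*\le\eta|\mu|(\Omega)$.

For $a\in\mathbb V$ put

$$\Gamma(a)=\sup_{b\in\mathbb R^d,\ t>0}\frac{h_K(b+ta)-h_K(b)}t.$$

This function is sublinear. By Lemma 8 it is finite, and $\Gamma\le H_K\le f_{\rm hom}^\infty$ on $\Lambda$. Jensen's inequality and (1.3) give, pointwise,

$$h_K(v)\le h_K(\mathsf S\mu^a)+\Gamma(\mathsf S\mu^s)\le h_K(\mathsf S\mu^a)+\mathsf S\big(f_{\rm hom}^\infty(P_\mu)|\mu^s|\big).$$

The operator $\mathsf S$ preserves the mass of positive measures. By (2.5) and $h_K\le f_{\rm hom}$, we may therefore fix $\eta$ so small that $\int_\Omega h_K(v)\le F+1/K$.

**Step 2: correctors.** Choose finitely many disjoint cubes $Q_i\Subset\Omega$ of diameter at most $\eta$, with

$$\int_{\Omega\setminus\bigcup Q_i}(1+|v|)\,dx\le\eta.$$

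Let $v'$ equal the mean $b_i$ of $v$ on each $Q_i$, and equal $v$ elsewhere. After subdividing the cubes, we have $\|v'-v\|_\infty\le\eta$ and $\int_\Omega h_K(v')\le F+2/K$.

Let $(w_n,g_n)$ be correctors for $(Q_i,(b_i,0))$, and put $u_n^K=v'+w_n$. Then

$$\limsup_n\int_\Omega\big(f_n(x,u_n^K)+K|g_n|^q\big)\,dx\le F+\frac{2+c_2}K.\tag{5.1}$$

By (1.1), the upper limits of $\|u_n^K\|_1$ and $\|w_n\|_1$ are bounded independently of $K$. The function $w_n$ has mean zero on each $Q_i$, so $\|w_n\|_*\le\eta\|w_n\|_1$. Also $\mathcal Aw_n=\mathcal Dg_n$. Consequently

$$\limsup_n\Big(\|u_n^K-\mu\|_*+\|\mathcal A(u_n^K-\mu)\|_{W^{-k,q}}\Big)\le CK^{-1/q},\tag{5.2}$$

with $C$ independent of $K$.

**Step 3: conclusion.** Put $u_n=u_n^{K(n)}$, where $K(n)\to\infty$ sufficiently slowly. By (5.1) and (5.2), this sequence is bounded in $L^1$, satisfies $u_n\to_{\mathcal A}\mu$, and has $\limsup_n\int_\Omega f_n(x,u_n)\le F$. By part (i), the energies converge to $F$.

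Applying part (i) on an open set $U\Subset\Omega$ gives

$$c_1\limsup_n\int_{\Omega\setminus U}|u_n|\,dx\le F-F_{\rm hom}(\mu;U).$$

The right-hand side tends to zero as $U\uparrow\Omega$. Hence the sequence is tight. ∎

## 6. Proof of Theorem 2

We use the Akcoglu–Krengel theorem [AK] in the following form; see [DM, Proposition 1] and [LM].

*Let $m(\omega,U)$ be defined for bounded open $U$ and be measurable in $\omega$. Assume that $0\le m(\omega,U)\le C|U|$ and $m(\tau_y\omega,U)=m(\omega,U+y)$. Assume also that $m(\omega,U)\le\sum_im(\omega,U_i)$ whenever finitely many disjoint open sets $U_i\subset U$ cover $U$ up to a null set. Then, almost surely, $m(\omega,tQ)/|tQ|$ converges as $t\to\infty$ for every cube $Q$, to a limit independent of $Q$. The limit is deterministic if the action is ergodic.*

Take $m(\omega,U)=m_K(f(\omega);z,U)$. The bound is (2.1), and stationarity follows by translating test pairs. Subadditivity follows from $\sum_i\mathcal T(U_i)\subset\mathcal T(U)$.

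To check measurability, note that $\mathcal T(U)$ is a closed subspace of $L^1\times L^q$, hence a Polish space. Represent each $w\in L^1$ by the limit of its averages over the balls $B(x,1/j)$, and by $0$ where this limit does not exist. Then $(w,x)\mapsto w(x)$ is Borel. By Tonelli's theorem, $(\omega,T)\mapsto\mathcal E_K(f(\omega);z+T,U)$ is jointly measurable. Each set $\{m(\cdot,U)<c\}$ is thus the projection of a jointly measurable set. It is measurable by the measurable projection theorem, since the probability space is complete.

Apply the ergodic theorem for all $K$ and a countable dense set of $z$. The equicontinuity given by (2.4) extends the convergence to all $z$, on one set of full probability. Since $\mathcal A$ and $\mathcal D$ are homogeneous of the same order,

$$m_K\big(f(\omega,\cdot/\varepsilon,\cdot);z,Q\big)=\varepsilon^Nm_K\big(f(\omega);z,\varepsilon^{-1}Q\big).$$

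This proves (H) and the formula for $f_{\rm hom}$. ∎

## 7. Constant rank: proof of Theorem 3

The next lemma uses a potential operator as in Raiţă [R]. Gluing at the level of potentials, in order to treat arbitrary domains, follows Arroyo-Rabasa [AR].

**Lemma 10.** *Let $\mathcal A$ have constant rank. Let $\nu_n$ be measures supported in a fixed compact subset $S$ of a bounded open set $U$, with $\nu_n\to_{\mathcal A}0$ in $U$. There are functions $y_n\to0$ in $L^q$, compactly supported in $U$, such that $\mathcal A(\nu_n+y_n)=0$ and $(\nu_n+y_n)(U)=0$.*

*Proof.* Let $r_0$ be the rank of $\mathbb A(\xi)$, let $\Pi(\xi)$ be the orthogonal projection onto its kernel, and put $\mathbb M=\mathbb A^T\mathbb A$. Write

$$\det(tI-\mathbb M(\xi))=t^{d-r_0}\pi(t,\xi),$$

where $\pi$ is a polynomial. Diagonalizing $\mathbb M(\xi)$ shows that, for $\xi\neq0$, we have $\pi(0,\xi)\ne0$ and $\pi(\mathbb M(\xi),\xi)=\pi(0,\xi)\Pi(\xi)$. Hence

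$$\beta(\xi)=|\xi|^2\pi(0,\xi),\qquad\mathbb B(\xi)=\beta(\xi)\Pi(\xi)$$

are homogeneous polynomials of even degree $l=2kr_0+2$, and $\mathbb A\mathbb B=0$.

Take $\chi\in C_c^\infty(U)$ equal to $1$ near $S$. Take a cube $Q\Supset U$ and regard it as a torus. By Lemma 5 and periodization, $\mathcal A\nu_n=\mathcal Dr_n$ on the torus, with $r_n\to0$ in $L^q$.

Let $\psi_n$ have mean zero and Fourier coefficients $\hat\nu_n(\xi)/\beta(\xi)$ for $\xi\neq0$. Since $\nu_n\to0$ in $W^{-1,q}$ of the torus, Mikhlin's multiplier theorem gives $\psi_n\to0$ in $W^{l-1,q}$. Moreover,

$$(I-\Pi(\xi))\,\hat\nu_n(\xi)=\mathbb A(\xi)^\dagger\sum_\alpha\xi^\alpha\,\hat r_{n,\alpha}(\xi),$$

where $\dagger$ denotes the Moore–Penrose inverse. By constant rank, the multiplier on the right is smooth away from the origin and homogeneous of degree zero. The means of $\nu_n$ tend to zero. Thus $\mathbb B(D)\psi_n-\nu_n\to0$ in $L^q$, where $D=-i\nabla$.

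By the Leibniz rule, $y_n=\mathbb B(D)(\chi\psi_n)-\nu_n$ tends to zero in $L^q$. The field $\mathbb B(D)(\chi\psi_n)$ is compactly supported in $U$, is $\mathcal A$-free, and has integral zero. ∎

**Proof of (a).** Let $u_n$ be given by Theorem 1(ii), and let $\phi_i,U_i$ be as in Section 5. By Lemma 5, $\varrho*(\phi_i\mu)-\phi_i\mu\to_{\mathcal A}0$ in $U_i$ as the radius of the mollifier tends to zero. Lemma 10 therefore gives $v_i\in L^1$, supported in $U_i$, with

$$\mathcal Av_i=\mathcal A(\phi_i\mu),\qquad\|v_i\|_1\le\int\phi_i\,d|\mu|+2^{-i}.$$

Put $\chi_j=\sum_{i\le j}\phi_i$. By Lemma 5, $\chi_j(u_n-\mu)\to_{\mathcal A}0$ as $n\to\infty$. Let $y_n^j$ be the corrections given by Lemma 10, and set

$$u_n^j=\chi_ju_n+y_n^j+\sum_{i>j}v_i.$$

Then $\mathcal Au_n^j=\mathcal A\mu$ in $\Omega$. Tightness gives $\lim_j\limsup_n\|u_n^j-u_n\|_1=0$. A diagonal argument and the Lipschitz assumption finish the proof.

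**Proof of (b).** Every competitor $w$ gives $(w,0)\in\mathcal T(Q)$. The lower limit of the infima is therefore at least $h_K(b)$, for every $K$.

For the reverse inequality, use the construction above with $\Omega=Q$ and $\mu=b\,dx$. The fields $w_n^j=\chi_j(u_n-b)+y_n^j$ are competitors, and $\lim_j\limsup_n\|b+w_n^j-u_n\|_1=0$. By the Lipschitz assumption, the upper limit of the infima is at most $f_{\rm hom}(b)$.

**Proof of (c).** By Theorem 2, $f_{\rm hom}$ does not depend on $(\varepsilon_n)$, so take $\varepsilon_n=1/n$ and $Q=(0,1)^N$. Rescaling and periodically extending the competitors in (b) gives $f_{\rm per}\le f_{\rm hom}$.

Conversely, let $w$ be a competitor in (1.2), with period $R$. Then $b+w(n\,\cdot)\to_{\mathcal A}b$ in $Q$. By periodicity, the energies of these fields converge to $R^{-N}\int_{(0,R)^N}f(x,b+w)\,dx$. Theorem 1(i) gives $f_{\rm hom}\le f_{\rm per}$. ∎

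## 8. Dependence on $q$: proof of Theorem 4

Here $\mathcal D=\operatorname{div}$. Let $p_0=q_0'>2$. For $j\ge2$ put

$$\delta_j=2^{-j},\qquad t_j=\delta_j^{p_0}\le\delta_j/4,\qquad\gamma_j(s)=\delta_j\big(1+\operatorname{dist}(s,\mathbb Z)\big).$$

In $Y=(0,1)^2$ consider the channels

$$\Sigma_j=\{x:\ 0<x_2-\gamma_j(x_1)<t_j\}.$$

They lie in the disjoint strips $\{\delta_j<x_2<2\delta_j\}$. Let $\Sigma=\bigcup_j\Sigma_j$, extend all these sets periodically, and put $a=2-1_\Sigma$. Since $|\gamma_j'|=\delta_j$ and $2t_j/\delta_j\le1/2$,

$$\ell(x_2):=\int_0^11_\Sigma(s,x_2)\,ds\le\tfrac12.$$

**The formula (1.2).** An $\mathcal A$-free field depends only on $x_2$. The energy of a competitor for $f_{\rm per}(1)$ is thus the mean of $(2-\ell)|1+w|$. This is at least $3/2$.

**The case $q<q_0$.** The periodic function $v_j=t_j^{-1}1_{\Sigma_j}$ has mean $1$, and $\int_Ya|v_j|=1$. Also

$$\partial_1v_j=-\partial_2(\gamma_j'v_j),\qquad\int_Y|\gamma_j'v_j|^q\,dx=\delta_j^qt_j^{1-q}=\delta_j^{(q-1)(q'-p_0)}\to0.$$

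Hence $u_n(x)=v_n(nx)$ satisfies $u_n\to_{\mathcal A}1$ in $Y$, and $\int_Ya(nx)|u_n|\,dx=1$. Theorem 1(i) gives $f_{\rm hom}(1)\le1$. The opposite inequality follows from (1.1) with $c_1=1$.

**The case $q>q_0$.** On $\overline Y$ define

$$\Psi_j(x)=\int_0^{x_1}1_{\Sigma_j}(s,x_2)\,ds,\qquad\psi_j(x)=\tfrac12\big(x_1\Psi_j(1,x_2)-\Psi_j(x)\big).$$

For fixed $x_1$ we have $\Psi_j(x_1,\cdot)=1_{(0,t_j)}*\kappa$, where $\kappa$ is the density of the image under $\gamma_j$ of Lebesgue measure on $(0,x_1)$. This density is $\delta_j^{-1}$ times a sum of at most two indicator functions of intervals. Therefore

$$\partial_2\Psi_j(x_1,x_2)=\kappa(x_2)-\kappa(x_2-t_j)$$

is bounded by $2/\delta_j$ and vanishes outside a set of $x_2$ of measure at most $4t_j$.

It follows that $\psi_j$ is Lipschitz, vanishes on $\partial Y$, and satisfies

$$\int_Y|\nabla\psi_j|^{q'}\,dx\le Ct_j\delta_j^{-q'}=C\delta_j^{p_0-q'}.$$

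Since $q'<p_0$, the series $\psi=\sum_j\psi_j$ converges in $W_0^{1,q'}(Y)$. Extend $\psi$ periodically. We have $\partial_1\psi=\frac12(\ell-1_\Sigma)$, and so

$$0\le\tfrac54+\partial_1\psi\le a.$$

Let $R\in\mathbb N$ and $(w,g)\in\mathcal T(RY)$. Test $\partial_1w=\operatorname{div}g$ with mollifications of $\psi$. Since $\partial_1\psi$ is bounded and $\nabla\psi\in L^{q'}_{\rm loc}$, we obtain $\int w\,\partial_1\psi=\int g\cdot\nabla\psi$. With $s=(R^{-2}\int|g|^q)^{1/q}$, this gives

$$R^{-2}\int_{RY}a|1+w|\ \ge\ R^{-2}\int_{RY}\big(\tfrac54+\partial_1\psi\big)(1+w)\ \ge\ \tfrac54-s\,\|\nabla\psi\|_{L^{q'}(Y)}.$$

Consequently

$$h_K(1)\ge\tfrac54+\inf_{s\ge0}\big(Ks^q-s\|\nabla\psi\|_{L^{q'}(Y)}\big).$$

The infimum tends to zero as $K\to\infty$. Hence $f_{\rm hom}(1)\ge5/4$. ∎

**Remark.** Formula (1.2) can also fail for every $q$, with an integrand independent of $x$. For the scalar operator $\partial_1+\sqrt2\,\partial_2$ in the plane, all $R\mathbb Z^2$-periodic $\mathcal A$-free fields are constant, so $f_{\rm per}=f$. But $\Lambda=\mathbb R$, so $f_{\rm hom}$ is convex. The two differ whenever $f$ is not convex.
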